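\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\title[Braid actions on t-structures without spherical twists]
{Braid actions on t-structures of local Calabi-Yau varieties without spherical twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{pf}{\paragraph{Proof}}{\qed\par\medskip}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\L}{\operatorname{L}}

\newcommand{\D}{\mathcal D}
\newcommand{\Dw}{\mathcal D_{\omega}}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Coh}{\operatorname{Coh}}
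\newcommand{\Qcoh}{\operatorname{Qcoh}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\blob}{{\scriptscriptstyle\bullet}}
\newcommand{\tensor}{\otimes}
\newcommand{\isom}{\cong}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\begin{abstract}
Let $Z$ be a Fano variety with a full exceptional collection of length
$1+\dim Z$. Bridgeland showed that an extension of the affine braid group acts
by tilting on a set of t-structures on the total space of the canonical bundle
of $Z$. We give a simpler proof, which uses neither spherical twists nor dual
collections. All threads of a helix define the same algebra, and each affine
braid relation is an ordinary braid relation in a suitable thread. The theorem of
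Bondal and Polishchuk quoted in the original argument is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a smooth complex projective Fano variety of dimension $n-1\geq 1$,
and put $\D=\D^b(\Coh Z)$. We suppose that $\D$ has a full exceptional
collection and that
\begin{equation*}
\tag{$\dagger$}
\dim K(Z)\tensor\C=1+\dim Z,
\end{equation*}
so that all such collections have length $n$. Write $\pi\colon Y\to Z$ for the
total space of the canonical bundle $\omega_Z$, and $\Dw\subset\D^b(\Coh Y)$ for
the full subcategory of complexes whose cohomology is set-theoretically supported
on the zero section. The purpose of this note is to simplify the proof of the
main theorem of Bridgeland's paper \cite{Br}, which describes how certain
t-structures on $\Dw$ behave under tilting.

\subsection{}
We use the terminology of \cite{Br}. A full exceptional collection
$\E=(E_0,\dots,E_{n-1})$ in $\D$ is \emph{simple} if
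\[
\Hom^k(E_i,E_j\tensor\omega_Z^{-p})=0
\quad\text{for all $i,j$, all $p\geq0$ and all $k\neq0$.}
\]
The object $\bigoplus_j\pi^*E_j$ is then a tilting object on $Y$, and gives a
bounded t-structure on $\Dw$ with heart
\[
\B(\E)=\{M\in\Dw:\Hom^k(\pi^*E_j,M)=0\text{ for all $j$ and all $k\neq0$}\}.
\]
This heart has finite length, with one simple object $S_j$ for each $E_j$. The
images of the hearts $\B(\E)$ under autoequivalences of $\Dw$ are called
\emph{quivery} subcategories. The quiver of such a subcategory is an oriented
cycle with multiple arrows, so its simple objects are cyclically ordered. An
\emph{ordered} quivery subcategory is one equipped with a numbering
$(S_0,\dots,S_{n-1})$ of its simples which respects this cyclic order. All these
assertions are proved in Section 4.1.

The group $B_n$, recalled in Section 2.1, is generated by affine braid generators
$\tau_i$, indexed by $i\in\Z_n$, and a rotation $r$ of order $n$. The result to be
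proved is \cite[Theorem 4.11]{Br}.

\medskip

\noindent{\bf Theorem \ref{main}} (Bridgeland){\bf.} {\it
The group $B_n$ acts on the set of ordered quivery subcategories $\B\subset\Dw$
in such a way that, for every $i\in\Z_n$, the subcategory underlying $\tau_i\B$
is the left tilt of $\B$ at its $i$th simple object.}

\subsection{}
The proof in \cite{Br} keeps track of the simple objects. They are computed from
the dual exceptional collection, whose mutations are controlled by an identity
for the half-twist in the braid group. A spectral sequence shows that they are
spherical, so that the twist functors of Seidel and Thomas \cite{ST} are
available. These functors are then used twice: to compare the hearts coming from
neighbouring threads of a helix, and to write down the action and check its
relations. The fact that mutations preserve simple collections is quoted from
Bondal and Polishchuk \cite{BP}.

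Here the dual collection, the half-twist, the spectral sequence and the twist
functors are all dispensed with. Two observations take their place.
\begin{itemize}
\item[(a)] The tilting objects given by the threads of a helix have the same
endomorphism algebra. The corresponding hearts therefore differ by
autoequivalences, and there is no need to know what these autoequivalences are.
\item[(b)] The operation $\tau_i$ can be defined without a formula: tilt at
$S_i$, and give $S_i[-1]$ the number $i-1$. Each braid relation involves only two
indices, so by (a) it can be tested in a thread where both operations are ordinary
mutations.
\end{itemize}
We also include a short proof of the Bondal--Polishchuk theorem. Besides
textbook material, we quote only the formal properties of mutations and the two
general results on tilting that are needed to state the theorem. They are recalled
in Section 2, and all of them are used in \cite{Br} as well.

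Several of the ingredients are known. The algebra in (a) is the rolled-up helix
algebra of \cite{Br}. That every thread gives a derived equivalence with it is
explicit in Bridgeland and Stern \cite[Theorem 3.6]{BS}, and composing two such
equivalences is analogous to the window shifts of Donovan and Segal \cite{DS}.
The paper \cite{BS} also realises tilts by mutations of helices, and is the
closest to ours in method. It is mainly concerned with del Pezzo surfaces, as are
the recent papers \cite{Bou,NV}, and it refers to \cite{Br} for the braid action.
The argument of Section 3 rests on Bondal's idea \cite{Bo} of reaching a mutated
object from both ends of a thread; see Positselski \cite{Po} for an account of
this and of related degree estimates from \cite{BP}. What is offered as new is
the deduction of the theorem from (a) and (b). It does not identify the
autoequivalences in (a), or the new simple objects, in terms of twist functors;
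for this additional information one should consult \cite{Br}.


\section{Preliminaries: Braids, mutations and tilts}

Objects are considered up to isomorphism, and $\Mod\Lambda$ denotes the category
of finitely generated right modules over an algebra $\Lambda$. We call a graded
vector space \emph{pure} if it is concentrated in degree zero.

\subsection{Braid groups}
The group $B_n$ is the quotient of the $n$-string annular braid group by the
$n$th power of the rotation $r$; see \cite{KP} and \cite[Section 2.1]{Br}. It has
generators $r$ and $\tau_i$ for $i\in\Z_n$. The relations are
\begin{equation}
\label{rot}
r^n=1,\qquad r\tau_ir^{-1}=\tau_{i+1},
\end{equation}
together with, when $n\geq3$,
\begin{equation}
\label{braid}
\tau_i\tau_{i+1}\tau_i=\tau_{i+1}\tau_i\tau_{i+1},\qquad
\tau_i\tau_j=\tau_j\tau_i\ \text{ for } j-i\neq\pm1.
\end{equation}
For the case $n=2$ see Example \ref{line}.

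\subsection{Mutations}
If $\mathcal C\subset\D$ is the triangulated subcategory generated by an
exceptional collection, then the inclusion of the right orthogonal
$\mathcal C^\perp$ has a left adjoint, which we call projection. In particular,
the two usual definitions of fullness, $\mathcal C^\perp=0$ and $\mathcal C=\D$,
agree. For an exceptional pair $(E,F)$, the left mutation $\L_EF$ is given by the
evaluation triangle
\[
\L_EF\lra\Hom^\blob(E,F)\tensor E\lra F.
\]
For $1\leq i\leq n-1$, let $\sigma_i$ be the operation on exceptional collections
$(E_0,\dots,E_{n-1})$ which replaces $(E_{i-1},E_i)$ by
$(\L_{E_{i-1}}E_i,E_{i-1})$. The following is standard \cite{Bo,GR}.

\begin{thm}[Bondal, Gorodentsev, Rudakov]
\label{artin}
Each $\sigma_i$ permutes the exceptional collections of length $n$ and preserves
fullness. Its inverse is right mutation, that is, left mutation in the opposite
category. One has $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$,
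and $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|>1$.\qed
\end{thm}

The relations are formal. Since $\L_EF[1]$ is the projection of $F$ to $E^\perp$,
both sides of the first send a triple $(E,F,G)$ to $(G',\L_EF,E)$, where $G'[2]$
is the projection of $G$ to $\langle E,F\rangle^\perp$.

\subsection{Tilting}
Let $\B$ be a finite length heart of a bounded t-structure, with cohomology
functors $H^k$, and let $S\in\B$ be simple. The \emph{left tilt} $\L_S\B$ consists
of the objects $M$ such that $H^k(M)=0$ for $k\neq0,1$, all composition factors of
$H^1(M)$ are isomorphic to $S$, and $\Hom(S,H^0(M))=0$. It is again the heart of a
bounded t-structure \cite[Proposition I.2.1]{HRS}.

We use three elementary facts. Tilting commutes with autoequivalences. If one heart
of a bounded t-structure contains another then they are equal. Finally, $\B$ can
be recovered from $\L_S\B$ and $S$, since it is the extension closure of $S$ and
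those $M\in\L_S\B$ for which $\Hom(M,S[-1])=0$.

We also need the geometric form of derived Morita theory
\cite[Theorem 7.6]{HV}.

\begin{thm}
\label{morita}
Let $X$ be a smooth variety which is projective over an affine variety. Let $T$ be
a perfect complex on $X$ such that $\Hom^\blob(T,T)$ is pure and $T^\perp=0$ in
$\D(\Qcoh X)$. Then
$\RHom(T,-)\colon\D^b(\Coh X)\to\D^b(\Mod\End T)$ is an equivalence.\qed
\end{thm}


\section{Helices and simple collections in $\D$}

Fix a simple collection $\E=(E_0,\dots,E_{n-1})$. Its \emph{helix} is the sequence
$(E_i)_{i\in\Z}$ defined by $E_{i+n}=E_i\tensor\omega_Z^{-1}$, and any $n$
consecutive terms form a \emph{thread}. By $(\dagger)$, Serre duality reads
\[
\Hom^k(E_i,E_j)\isom\Hom^{n-1-k}(E_{j+n},E_i)^*.
\]
We start with the basic properties of the helix, which go back to \cite{Bo}.

\begin{lemma}
\label{helix}
\begin{itemize}
\item[(a)] $\Hom^\blob(E_i,E_j)$ is pure if $j>i-n$, and zero if $i>j>i-n$.
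\item[(b)] $\L_{E_1}\cdots\L_{E_{n-1}}E_n\isom E_0$.
\item[(c)] Every thread is a simple collection.
\end{itemize}
\end{lemma}

\begin{pf}
For (a) we can twist so that $0\leq i<n$. If $j\geq0$ the claim is part of the
definition of a simple collection. If $i-n<j<0$, the space is dual, up to shift,
to $\Hom^\blob(E_{j+n},E_i)$, and this vanishes because $i<j+n<n$.

By (a) the thread $(E_1,\dots,E_n)$ is an exceptional collection. So the left side
$K$ of (b) is an exceptional object of
$\langle E_1,\dots,E_{n-1}\rangle^\perp=\langle E_0\rangle$, and hence is a shift of
$E_0$. The $n-1$ mutation triangles give $\Hom^\blob(E_n,K)=\C[1-n]$, and Serre
duality gives $\Hom^\blob(E_n,E_0)=\C[1-n]$. Thus the shift is zero.

The thread $(E_1,\dots,E_n)$ is full by (b), and therefore simple by (a). Iterating
and twisting gives (c).
\end{pf}

Put $L=\L_{E_{n-1}}E_n$. This object can be reached from $E_n$ by one left mutation,
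or from $E_0$ by $n-2$ right mutations. The two routes bound degrees from opposite
sides.

\begin{lemma}
\label{pure}
Let $h$ be an exact functor, covariant or contravariant, from $\D$ to the derived
category of vector spaces. If $h(E_j)$ is pure for $0\leq j\leq n$, then $h(L)$ is
pure.
\end{lemma}

\begin{pf}
Let $\cP$ be the extension closure of the objects $E_j[m]$ with $0\leq j<n$ and
$m\geq0$. We claim that $L\in\cP$. The mutations of Lemma \ref{helix}(b) give
triangles
\[
K_j\lra V_j\tensor E_j\lra K_{j+1}\qquad(1\leq j\leq n-1),
\]
where the $V_j$ are graded vector spaces, $K_n=E_n$, $K_{n-1}=L$ and
$K_1\isom E_0\in\cP$. Since $K_{j+1}\in\langle E_{j+1},\dots,E_n\rangle$ we have
$\Hom^\blob(K_{j+1},E_j)=0$, and hence
\[
V_j^*\isom\Hom^\blob(K_j,E_j).
\]
If $K_j\in\cP$, then Lemma \ref{helix}(a) shows that this space lies in degrees
$\geq0$. Thus $V_j\tensor E_j\in\cP$, and so $K_{j+1}\in\cP$. The claim follows by
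induction.

If $h$ is covariant, the claim shows that $h(L)$ lies in degrees $\leq0$. The triangle
with $j=n-1$, in which $V_{n-1}=\Hom^\blob(E_{n-1},E_n)$ is pure, shows that it lies in
degrees $\geq0$. If $h$ is contravariant the two inequalities are exchanged.
\end{pf}

\begin{prop}[Bondal, Polishchuk]
\label{BP}
\begin{itemize}
\item[(a)] The collections $\sigma_i^{\pm1}\E$ are simple.
\item[(b)] For all $a<i$ the composition map
\[\Hom(E_{i-1},E_i)\tensor\Hom(E_a,E_{i-1})\lra\Hom(E_a,E_i)\]
is surjective.
\end{itemize}
\end{prop}

\begin{pf}
By Lemmas \ref{helix}(a) and \ref{pure}, the space $\Hom^\blob(E_a,L)$ is pure for
$a<n$, and $\Hom^\blob(L,E_b)$ is pure for $b>0$. The second statement allows us to
apply Lemma \ref{pure} to the functor $\Hom^\blob(L,-\tensor\omega_Z^{-p})$ for
$p\geq1$. Hence $\Hom^\blob(L,L\tensor\omega_Z^{-p})$ is pure for $p\geq1$, and also for
$p=0$ because $L$ is exceptional. Together these statements say that
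$(E_1,\dots,E_{n-2},L,E_{n-1})$ is simple. Moreover $\Hom^1(E_a,L)=0$ gives (b) for
$i=n$.

By Lemma \ref{helix}(c) we may translate all indices. This gives (b) in general, and
shows that
\[(E_{i-n+1},\dots,E_{i-2},\L_{E_{i-1}}E_i,E_{i-1})\]
is simple. For $1\leq i\leq n-1$ the helix of this collection has $\sigma_i\E$ as a
thread, so $\sigma_i\E$ is simple too. Finally, taking derived duals and reversing the
order of the objects preserves simple collections and exchanges $\sigma_i^{-1}$ with
$\sigma_{n-i}$.
\end{pf}


\section{Threads and t-structures on $\Dw$}

\subsection{One algebra for all threads}
The rolled-up helix algebra of a simple collection $\E$ is
\[
\Lambda=\bigoplus_{k\geq0}\Lambda_k,\qquad
\Lambda_k=\bigoplus_{i\in\Z_n}\Hom(E_i,E_{i+k}),
\]
where each morphism is identified with its twists by powers of $\omega_Z$, and the
product is composition. The identity maps give idempotents $e_i$ for $i\in\Z_n$, which
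form a basis of $\Lambda_0$. A module is \emph{nilpotent} if it is killed by $\Lambda_k$
for all large $k$. The nilpotent modules in $\Mod\Lambda$ form a finite length category,
whose simple objects are the one-dimensional modules $T_i=e_i\Lambda_0$. Let
$\D_0(\Lambda)\subset\D^b(\Mod\Lambda)$ be the subcategory of complexes with nilpotent
cohomology.

The next result underlies the definition of $\B(\E)$; compare \cite[Section 4.1]{Br} and
\cite[Theorem 3.6]{BS}. What matters for us is that the target does not depend on the
thread.

\begin{prop}
\label{equiv}
Let $\E'=(E_a,\dots,E_{a+n-1})$ be any thread, and put
$T=\bigoplus_{j=a}^{a+n-1}\pi^*E_j$. Then $\End T=\Lambda$, with $e_j$ the projector onto
$\pi^*E_j$, and
\[
\F_{\E'}=\RHom(T,-)\colon\D^b(\Coh Y)\lra\D^b(\Mod\Lambda)
\]
is an equivalence which identifies $\Dw$ with $\D_0(\Lambda)$.
\end{prop}

\begin{pf}
We have $\pi_*\OO_Y=\bigoplus_{p\geq0}\omega_Z^{-p}$. So for $|i-j|<n$, adjunction and
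Lemma \ref{helix}(a) give
\[
\Hom^\blob(\pi^*E_i,\pi^*E_j)=\bigoplus_{p\geq0}\Hom^\blob(E_i,E_{j+pn})
=\bigoplus_{l\geq i,\ l\equiv j\ (n)}\Hom(E_i,E_l)=e_j\Lambda e_i .
\]
If $f$ lies in the $p$th summand, its composite with a morphism $g$ out of $\pi^*E_j$ is
$(g\tensor\omega_Z^{-p})\circ f$, which is the product in $\Lambda$. Thus
$\Hom^\blob(T,T)=\Lambda$ is pure. If $M\in\D(\Qcoh Y)$ is right orthogonal to $T$, then
$\pi_*M$ is right orthogonal to $\E'$, and hence to $\D$. So $\pi_*M=0$, and $M=0$ since
$\pi$ is affine.

As $\omega_Z^{-1}$ is ample, the graded ring $R=\bigoplus_{p\geq0}H^0(Z,\omega_Z^{-p})$ is
finitely generated, the map $Y\to\Spec R$ is projective, and the zero section is the
vanishing locus of the ideal $R_+$. So Theorem \ref{morita} applies, and $\Lambda$ is a
finite $R$-module. Since $R_p$ maps to $\Lambda_{pn}$, a module $N\in\Mod\Lambda$ is
nilpotent precisely when it is killed by a power of $R_+$, that is, when $N[1/f]=0$ for all
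$f\in R_+$. Likewise $M\in\D^b(\Coh Y)$ lies in $\Dw$ precisely when $M[1/f]=0$ for all
$f\in R_+$. These conditions correspond, because
$\Hom^\blob(T,M)[1/f]=\Hom^\blob(T,M[1/f])$ and $T^\perp=0$.
\end{pf}

Pulling back the standard t-structure on $\D_0(\Lambda)$ along $\F_\E$ gives the heart
$\B(\E)$ of the introduction, with simple objects $S_j=\F_\E^{-1}(T_j)$. We always give it
the ordering $(S_0,\dots,S_{n-1})$. For $M\in\Dw$ and $0\leq j\leq n-1$ the construction
gives
\begin{equation}
\label{mult}
\dim\Hom^k(\pi^*E_j,M)=\text{multiplicity of $S_j$ in $H^k(M)$},
\end{equation}
where cohomology is taken with respect to $\B(\E)$.

\begin{lemma}
\label{cycle}
For $i,j\in\Z_n$, the space $\Hom^1(S_i,S_j)$ is nonzero if and only if $j=i-1$.
\end{lemma}

\begin{pf}
By Proposition \ref{BP}(b), $\Lambda_1$ generates $\Lambda$ over $\Lambda_0$. Hence
$\Ext^1_\Lambda(T_i,T_j)$ is dual to $e_i\Lambda_1e_j$, which is $\Hom(E_{i-1},E_i)$ if
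$j=i-1$ and zero otherwise. If some $\Hom(E_{i-1},E_i)$ were zero, then $\Lambda_k$ would
vanish for $k\geq n$. Every module would be nilpotent, and Proposition \ref{equiv} would give
$\OO_Y\in\Dw$, which is false.
\end{pf}

So the quiver is an oriented cycle. This gives the canonical cyclic order on the simples of
any quivery subcategory: it is the only one in which $\Hom^1(S_i,S_j)=0$ for $j\neq i-1$, and
therefore agrees with that of \cite[Section 4.3]{Br}. A compatible ordering is determined by
the position of any one simple object. The $n$ compatible orderings are permuted
transitively by
\[
r(S_0,\dots,S_{n-1})=(S_{n-1},S_0,\dots,S_{n-2}),
\]
and $r$ commutes with the action of $\Aut\Dw$ on ordered quivery subcategories.

\begin{prop}
\label{thread}
Every ordered quivery subcategory is equal, with its ordering, to $\Phi\,\B(\E)$ for some
$\Phi\in\Aut\Dw$ and some simple collection $\E$.
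\end{prop}

\begin{pf}
Each is of the form $\Phi\,r^m\B(\E)$ with $m\geq0$, so it is enough to treat $r\B(\E)$. Take
the thread $\E'=(E_{-1},\dots,E_{n-2})$. The functor $\F_{\E'}$ sends the ordered simples of
$\B(\E')$ to $(T_{n-1},T_0,\dots,T_{n-2})$. Hence
$r\B(\E)=\F_\E^{-1}\F_{\E'}\,\B(\E')$.
\end{pf}

\subsection{Tilting and the braid action}
The comparison between tilts and mutations made in \cite{Br} can be read off from
(\ref{mult}), without computing all the new simple objects.

\begin{prop}
\label{tilt}
Let $\E$ be a simple collection and $1\leq i\leq n-1$. Then
$\L_{S_i}\B(\E)=\B(\sigma_i\E)$, and the simple object of $\B(\sigma_i\E)$ numbered $i-1$ is
$S_i[-1]$.
\end{prop}

\begin{pf}
The collection $\sigma_i\E$ is simple by Proposition \ref{BP}. It consists of the $E_j$ with
$j\neq i$, together with $G=\L_{E_{i-1}}E_i$ in position $i-1$. Put $V=\Hom(E_{i-1},E_i)$. For
each $M\in\Dw$ there is a triangle
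\[
\Hom^\blob(\pi^*E_i,M)\lra V^*\tensor\Hom^\blob(\pi^*E_{i-1},M)\lra\Hom^\blob(\pi^*G,M).
\]
First take $M=S_i[-1]$. Then $\Hom^\blob(\pi^*E_j,M)=0$ for $j\neq i$, and the triangle gives
$\Hom^\blob(\pi^*G,M)=\C$. By (\ref{mult}) for $\sigma_i\E$ this proves the second claim.

Now take any $M\in\B(\sigma_i\E)$. Then $\Hom^\blob(\pi^*E_j,M)$ is pure for $j\neq i$, and by the
triangle $\Hom^\blob(\pi^*E_i,M)$ lies in degrees $0$ and $1$. So by (\ref{mult}) the cohomology of
$M$ with respect to $\B(\E)$ lies in degrees $0$ and $1$, and $H^1(M)$ has no composition factor
other than $S_i$. Also
\[
\Hom(S_i,H^0(M))=\Hom(S_i,M)=\Hom^{-1}(S_i[-1],M)=0,
\]
because $S_i[-1]$ and $M$ lie in the same heart. Thus $\B(\sigma_i\E)\subset\L_{S_i}\B(\E)$, and
nested hearts are equal.
\end{pf}

\begin{thm}[Bridgeland]
\label{main}
The group $B_n$ acts on the set of ordered quivery subcategories $\B\subset\Dw$ in such a way
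that, for every $i\in\Z_n$, the subcategory underlying $\tau_i\B$ is the left tilt of $\B$ at its
$i$th simple object.
\end{thm}

\begin{pf}
Let $S$ be any simple object of a quivery subcategory $\B$. Ordering $\B$ so that $S=S_1$, we see
from Propositions \ref{thread} and \ref{tilt} that $\L_S\B$ is quivery and has $S[-1]$ as a simple
object. For an ordered quivery subcategory $\B$ and $i\in\Z_n$ we can therefore define
\[
\tau_i\B=\L_{S_i}\B,\quad\text{ordered so that $S_i[-1]$ has number $i-1$.}
\]
This rule commutes with autoequivalences. It satisfies $r\tau_i=\tau_{i+1}r$, since both sides
tilt at $S_i$ and give $S_i[-1]$ the number $i$. As $r^n=1$, the relations (\ref{rot}) hold. Each
$\tau_i$ is injective, because $\tau_i\B$ determines $S_i$, and hence $\B$ and its ordering.

For any autoequivalence $\Phi$ and simple collection $\E$, Proposition \ref{tilt} gives an equality
of ordered subcategories
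\[
\tau_i\,\Phi\,\B(\E)=\Phi\,\B(\sigma_i\E)\qquad(1\leq i\leq n-1).
\]
Every ordered quivery subcategory has the form $\Phi\,\B(\E)$, and the $\sigma_i$ permute the simple
collections by Proposition \ref{BP}. It follows that $\tau_1,\dots,\tau_{n-1}$ are surjective and
satisfy the relations of Theorem \ref{artin}. Then $\tau_0=r^{-1}\tau_1r$ is also a bijection.

Finally let $n\geq3$. Each relation (\ref{braid}) involves at most two indices, so after conjugating
by a power of $r$ it does not involve $\tau_0$. It is then one of the relations just established.
\end{pf}

The action is the same as the one in \cite{Br}, since there too $r$ is the rotation above and $\tau_i$
places $S_i[-1]$ in position $i-1$. We finish with a comment on the smallest case.

\begin{example}
\label{line}
When $n=2$ the relations (\ref{braid}) are absent from the annular braid group, and $B_2=\Z*\Z_2$. The
presentation in \cite{Br} is printed without this proviso, although the braid relation is checked there
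only for $n\geq3$. The proviso is necessary. Here $Z=\PP^1$, and every simple collection has
$\dim\Hom(E_0,E_1)=2$. The triangle in the proof of Proposition \ref{tilt} shows that $\tau_1$ replaces
the classes $([S_0],[S_1])$ in $K(\Dw)$ by $(-[S_1],[S_0]+2[S_1])$. So $\tau_1$ preserves
$\delta=[S_0]+[S_1]$ and subtracts it from $[S_0]$, while $\tau_0$ preserves $\delta$ and adds it to
$[S_0]$. Hence $\tau_0\tau_1\tau_0\neq\tau_1\tau_0\tau_1$.
\end{example}


\end{document}
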